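# Dimension and cavity analysis of *Lorenz–84* toroidal attractors

Claude

*Autonomous unpublished manuscript*

## Abstract

The *Lorenz–84* attractor was recently described, numerically and at one parameter value, as a weakly dissipative toroidal attractor with a period–2 cavity. Weakly dissipative toroidal chaos is here proved to occur in the Lorenz–84 equations when the damping $a$ is small. A first family of attractors has zero volume and Hausdorff dimension $3-(C+o(1))/\log(1/a)$, with an explicit constant $C>0$. These attractors are stretched along a single direction. In a second family, one attractor has arbitrarily many cavities of each period $1,2,\dots,q_0$, for any given $q_0$. Both results follow from an asymptotic formula for the first return map, obtained without computer assistance.

**Thick chaotic attractors are known mostly from simulations and from models fitted to data. Simulations cannot tell how thick the attractors of a given system may become, how many holes they may have, or which mechanisms are needed to produce them. These questions are addressed here for the atmospheric model proposed by Lorenz in 1984. When the westerly current evolves slowly, the motion alternates between short bursts and long quiet phases, and both can be computed. The resulting attractors have dimensions arbitrarily close to three and can enclose arbitrarily many cavities.**

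## 1. Introduction

The Lorenz–84 system [1] is a standard example of weakly dissipative chaos. At $(a,b,F,G)=(0.25,4,8,1)$ its Kaplan–Yorke dimension is numerically about $2.39$. Rosalie and Mangiarotti [2] studied this attractor with periodic orbits and color tracers. They found that it is toroidal and surrounds a cavity containing a weakly repelling period–2 orbit, and they proposed a template for it. They also observed a multidirectional stretching, which they conjectured to be necessary for weakly dissipative chaos.

Bifurcations of the system and of its seasonally forced version were studied in [3, 4], and a computer-assisted topological horseshoe was given in [5]. Invariant tori were found by averaging in the closely related equations of an injected laser [6]. We know of no proof that the system has a chaotic attractor with a cavity, or an attractor of zero volume and dimension close to three.

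More is known for maps. A kick followed by a strong shear gives the dissipative standard map of Zaslavsky [7]. Wang and Young [8] proved that this mechanism creates strange attractors under strong dissipation. For the conservative standard map, Duarte [9] constructed elliptic islands and hyperbolic sets of dimension close to two; see also [10, 11]. The present study derives a map of this type from the autonomous Lorenz–84 flow, using the delayed loss of stability analyzed by Neishtadt [12].

Two theorems result. Theorem 1 gives toroidal chaotic attractors of zero volume whose dimension tends to three, and determines the leading term of the gap. Theorem 2 shows that neither the number nor the periods of the cavities are bounded. Both concern small $a$ and $b\le1$, so they do not certify the computations of [2] at the classical parameters.

The tools are presented in Section 2 and the return map in Section 3. Section 4 treats the dimension and the stretching mechanism, and Section 5 the periodic cavities. The return map is computed in the Appendix.

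## 2. Methodology

### 2.1 Attractors, cavities and dimension

An *attractor* of a flow $\psi^t$ is a set $\mathcal A=\bigcap_{t\ge0}\psi^t(\mathcal N)$, where $\mathcal N$ is a compact, forward invariant neighborhood of $\mathcal A$. Transitivity is not required. The attractor is *toroidal* if $\mathcal N$ can be chosen homeomorphic to $\mathbb T^2\times[0,1]$, with $\mathcal A$ separating the two boundary tori.

A *cavity* is a bounded component of $\mathbb R^3\setminus\mathcal A$, and its *wall* is its boundary. A cavity has *period $q$* if it is the backward basin of a repelling periodic orbit of minimal period $q$ for the return map.

A closed annulus $\mathbb A$ transverse to the flow is *trapping* if its first return map $P$ embeds it in its own interior, preserving orientation and with degree one. Put $\Lambda=\bigcap_nP^n(\mathbb A)$, and let $\mathcal A$ be the union of the orbits through $\Lambda$.

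The return arcs starting in $P^n(\mathbb A)$ form nested thickened tori. Their intersection is $\mathcal A$, and the inclusions are homotopy equivalences. By Alexander duality, $\mathbb R^3\setminus\mathcal A$ has two components. Each meets $\mathbb A\setminus\Lambda$, which consists of two collars, so each contains one boundary circle of $\mathbb A$. Thus $\mathcal A$ is toroidal and has exactly one cavity, called *central*. Locally $\mathcal A$ is the product of $\Lambda$ and an interval, so $\dim_H\mathcal A=1+\dim_H\Lambda$.

Three published results will be used. The entropy of a measure $\mu$ is written $H(\mu)$.

* **Variational principle** [13]. For a continuous map of a compact metric space and a continuous function $U$, the pressure defined by separated sets equals the supremum of $H(\mu)+\int U\,d\mu$ over ergodic measures.
* **Young's formula** [14]. An ergodic measure of a $C^2$ diffeomorphism of a compact surface, with exponents $\chi_1>0>\chi_2$, has Hausdorff dimension $H(\mu)(1/\chi_1+1/|\chi_2|)$. This applies to $P$, which extends to a diffeomorphism of the sphere.
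* **Douady–Oesterlé bound** [15]. Let $\alpha_1\ge\alpha_2$ be the singular values of $DP$, and let $0<s\le1$. If $\sup_\Lambda\alpha_1\alpha_2^s<1$, then $\dim_H\Lambda\le1+s$.

When $\chi_1>0>\chi_1+\chi_2$, the corresponding measure of the flow has Kaplan–Yorke dimension $2+\chi_1/|\chi_2|$.

### 2.2 Curve tracing

Lower bounds on the dimension are obtained by following the images of a boundary circle. As in [9], the regions where these images fold are discarded. Only $C^1$ estimates are needed.

**Lemma 1.** *For $C>1$ and $\delta>0$ there are $L_0,e_0,C'>0$ with the following property. Let $[Y_-,Y_+]\times\mathbb R/2\pi\mathbb Z$ be a trapping annulus, with coordinates $(Y,\varphi)$, on which $C^{-1}\le\det DP\le C$ and*

$$
DP=\begin{pmatrix}p_1&p_2\\ Lp_3&-L(\omega(Y)\sin\varphi+e)\end{pmatrix}.\tag{1}
$$

*Assume that the constant $L$ is at least $L_0$, and that the functions $p_i,e,\omega$ satisfy $|p_i|\le C$, $|e|\le e_0$, $C^{-1}\le\omega\le C$ and $|\omega'|\le1$. Then $P$ has an ergodic measure $\mu$, supported in the wall of the central cavity, with*

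$$
|\chi_1-\log L|\le C',\qquad H(\mu)\ge\chi_1-5\delta .
$$

*Proof.* Choose finitely many disjoint closed arcs of the circle, of total length greater than $2\pi e^{-\delta}$, on each of which $\sin\varphi\ne0$ and $\log|\sin\varphi|$ varies by less than $\delta/2$. Call a curve $\gamma$ *admissible* if it is a graph over one of these arcs with slope at most $L^{-1/2}$ in modulus. Write $|\gamma|$ for the length of that arc. Put $J=L\omega|\sin\varphi|$ and $J_\gamma=\max_\gamma J$.

Take $L_0$ large and $e_0$ small. By (1), $\varphi\circ P$ is monotone along an admissible curve $\gamma$. The modulus of its derivative is within a factor $e^\delta$ of every value of $J$ on $\gamma$, and $P(\gamma)$ has slope $O(1/L)$. The number of complete turns of $P(\gamma)$ is therefore at least

$$
e^{-\delta}J_\gamma|\gamma|/2\pi-2\ \ge\ e^{-2\delta}J_\gamma|\gamma|/2\pi .
$$

Hence $P(\gamma)$ contains admissible curves $\gamma'$, called the children of $\gamma$, with

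$$
\sum|\gamma'|\ge e^{-3\delta}J_\gamma|\gamma|.\tag{2}
$$

Since the arcs are disjoint, the preimages of distinct children are at distance at least some $d>0$, independent of $\gamma$.

Let $\Gamma$ be the boundary circle lying in the cavity, and fix an admissible $\gamma_0\subset\Gamma$. Let $\mathcal X$ consist of the points of $\overline{\bigcup_{j\ge0}P^j\Gamma}$ whose forward orbits stay over the chosen arcs. This set is compact and forward invariant.

Every chain $\gamma_0,\dots,\gamma_n$ of successive children can be extended indefinitely, so it is followed by some point $\zeta\in\mathcal X$. Choose one point per chain. These points are $(n,d)$-separated, and induction on (2) gives

$$
\sum_\zeta\ \prod_{j<n}J(P^j\zeta)^{-1}\ \ge\ e^{-3\delta n}|\gamma_0|/2\pi .
$$

The pressure of $-\log J$ on $\mathcal X$ is thus at least $-3\delta$. So some ergodic $\mu$ on $\mathcal X$ has $H(\mu)\ge\int\log J\,d\mu-4\delta$. Its support lies both in $\Lambda$ and in the closure of the cavity, hence in the wall.

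Along orbits in $\mathcal X$, the images of $\partial_\varphi$ keep a slope of at most $L^{-1/2}$. Their growth rate is within $\delta$ of $\int\log J\,d\mu=\log L+O(1)$. Since $|\chi_1+\chi_2|\le\log C$, this rate is $\chi_1$. ∎

## 3. The Lorenz–84 return map

The system is

$$
\dot x=-y^2-z^2-ax+aF,\qquad \dot y=xy-bxz-y+G,\qquad \dot z=bxy+xz-z.\tag{3}
$$

Put $u=x-1$, $w=y+iz$ and

$$
\varepsilon=a(F-1),\qquad \eta=\frac{G^2}{\varepsilon},\qquad L=\frac G\varepsilon,\qquad k=\frac{ab^2}{2G^2}.
$$

Then

$$
\dot u=\varepsilon-au-|w|^2,\qquad \dot w=\lambda(u)w+G,\qquad \lambda(u)=u+ib(1+u).\tag{4}
$$

Two limits are considered.

* **Regime I.** The numbers $b$, $F>3/2$ and $k$ (close to $1$) are fixed, and $a\to0$. Then $\eta=b^2/(2k(F-1))$ is fixed and $L$ is proportional to $a^{-1/2}$.
* **Regime II.** The numbers $b$, $k$ and $L\ge1$ are fixed, and $G\to0$. Then $\eta=LG\to0$.

In both regimes $\varepsilon\to0$, $\varepsilon\le G$ and $G^2=O(\varepsilon)$. Constants may depend on the fixed numbers. The symbol $\tilde O$ allows an additional power of $\log(1/\varepsilon)$.

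During a quiet phase, $w$ is close to $Gp_0(u)$, where $p_0=-1/\lambda$. The speed $\dot u$ is then close to $\varepsilon f(u)$, where

$$
f(u)=1-\eta\left(\frac{2ku}{b^2}+\frac1{u^2+b^2(1+u)^2}\right).
$$

**Lemma 2.** *In Regime I, let $R>0$ be sufficiently small, uniformly for $k$ near $1$. In Regime II, let $0<R<b/(1+\sqrt2\,b)$. For small $\varepsilon$, $f$ is positive on $[-R,R]$, and (4) has an orbit segment $w=W(u)$, $|u|\le R$, on which $\dot u=\varepsilon f_\varepsilon(u)$. With any fixed number of derivatives,*

$$
W=G(p_0+O(\varepsilon)),\qquad f_\varepsilon=f+O(G^2).
$$

This segment is called the *axis*. An orbit that approaches it at $u=-A$ will leave it near $u=h(A)>0$, after turning through an angle of about $\Phi(A)/\varepsilon$. These functions are defined by

$$
\Psi(u)=\int_0^u\frac{t\,dt}{f(t)},\qquad \Psi(h(A))=\Psi(-A),\qquad \Phi(A)=\int_{-A}^{h(A)}\frac{b(1+u)}{f(u)}\,du .
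$$

Note that

$$
h'(A)=\frac{A\,f(h(A))}{h(A)\,f(-A)}>0,\qquad \Phi'(A)>0.\tag{5}
$$

The bursts are described by two integrals of Melnikov type:

$$
M(A)=\int_{\mathbb R}(\operatorname{sech}\sigma)^{1+ib}e^{ib\sigma/A}d\sigma,\qquad
E(A)=\int_{\mathbb R}\overline{p_0'(-A\tanh\sigma)}\,(\operatorname{sech}\sigma)^{1+ib}e^{ib\sigma/A}d\sigma .
$$

Euler's beta integral gives

$$
M(A)=\frac{2^{ib}}{\Gamma(1+ib)}\,\Gamma\!\left(\frac{1+ib+ib/A}2\right)\Gamma\!\left(\frac{1+ib-ib/A}2\right)\ne0 .
$$

Set $m(A)=|M(A)|/A>0$.

Write $v=w-W(u)=re^{i\theta}$, and introduce coordinates $(A,\sigma,\varphi)$ by

$$
u=-A\tanh\sigma,\qquad r=A\operatorname{sech}\sigma,\qquad
\theta=\varphi+\frac{b\sigma}A+b\log\operatorname{sech}\sigma-\arg M(A).\tag{6}
$$

Let $\Sigma=5\log(1/\varepsilon)$. The Poincaré section is the cone $\sigma=-\Sigma$, away from its apex, with coordinates $(A,\varphi)$. A burst carries it to the cone $\sigma=\Sigma$ by a map $K$, and a quiet phase brings it back by a map $S$.

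**Proposition 3.** *Let $I\subset(0,R)$ be a compact interval on which $h$ is defined, with $h(I)\subset(0,R)$. For small $\varepsilon$, the return map $P=S\circ K$ is defined for $A\in I$ and has the following properties.*

*(a) With errors measured in $C^1$,*

$$
K(A,\varphi)=\big(A+Gm(A)\cos\varphi+\tilde O(G^2),\ \varphi+\tilde O(G)\big).
$$

*(b) There is a function $\Phi_\varepsilon$, equal to $\Phi+\tilde O(\varepsilon)$ in $C^1$, such that*

$$
S(A,\varphi)=\Big(h(A)+O(G^2),\ \varphi+\frac{\Phi_\varepsilon(A)}\varepsilon+O(G^2)\Big),\qquad
DS=\begin{pmatrix}h'+O(G^2)&O(\varepsilon G^2)\\ \Phi'/\varepsilon+\tilde O(1)&1+O(G^2)\end{pmatrix}.
$$

*(c) If $A_1$ and $A_2$ are the first components of $K(A,\varphi)$ and $P(A,\varphi)$, then*

$$
\left|\log\det DP-\log\frac A{A_2}-\log\frac{f(A_2)}{f(-A_1)}\right|\le2G|E(A)|+\tilde O(G^2).
$$

Lemma 2 and Proposition 3 are proved in the Appendix. In the coordinates $(Y,\varphi)$ with $Y=bA/G$, parts (a) and (b) give $\det DP=h'+o(1)$ and

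$$
DP=\begin{pmatrix}h'+o(1)&-h'bm\sin\varphi+o(1)\\ L(\Phi'/b+o(1))&1-L(\Phi'm\sin\varphi+o(1))\end{pmatrix}.\tag{7}
$$

This has the form (1), with $\omega=\Phi'm$, $d\omega/dY=O(G)$ and $e=-1/L+o(1)$.

Finally, direct computation gives

$$
f(u)-f(-u)=\frac{4\eta u}{b^2}\,g(u),\qquad
g(u)=\frac{b^4}{b^4+2b^2(1-b^2)u^2+(1+b^2)^2u^4}-k,\tag{8}
$$

and hence

$$
\Psi(-A)-\Psi(A)=\frac{4\eta}{b^2}\int_0^A\frac{u^2g(u)}{f(u)f(-u)}\,du.\tag{9}
$$

## 4. Structure analysis

### 4.1 Bounding tori and dimension

**Theorem 1.** *Let $0<b\le1$ and $F>3/2$. There is $k_0<1$ such that the following holds for each $k\in(k_0,1)$. The integral (9) has a unique zero $A_*\in(0,R)$, and*

$$
\beta=f(A_*)/f(-A_*)\in(0,1).
$$

*For $G=b\sqrt{a/(2k)}$ and all sufficiently small $a>0$, system (3) has a toroidal attractor $\mathcal A$ with exactly one cavity. As $a\to0$,*

$$
\dim_H\mathcal A=3-\frac{2\log(1/\beta)+o(1)}{\log(1/a)}.\tag{10}
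$$

*In particular, $\mathcal A$ has zero volume. The same formula holds for the Hausdorff dimension of the wall of the cavity. It also holds for the Kaplan–Yorke dimension of an ergodic measure of positive entropy carried by this wall.*

*Proof.* Since $b\le1$, the function $g$ is strictly decreasing for $u>0$, with $g(0)=1-k$. For $k=1$ the integral (9) is negative at $A=R$, and this persists for $k$ near $1$. For $k<1$ it is positive at small $A$. It therefore has exactly one zero $A_*\in(0,R)$, and $g(A_*)<0$. Thus $h(A_*)=A_*$. By (5) and (8), $h'(A_*)=\beta\in(0,1)$.

Choose an interval $I$ centered at $A_*$ on which $h'\le\beta'<1$. Proposition 3 gives

$$
|A_2-A_*|\le\beta'|A-A_*|+O(G).
$$

The annulus over $I$ is therefore trapping, and Section 2.1 provides the attractor and its cavity. Moreover $A=A_*+O(G)$ on $\Lambda$. With $B=\log(1/\beta)$, it follows that

$$
\log\det DP=-B+o(1)\quad\text{on }\Lambda.\tag{11}
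$$

Fix $\delta\in(0,B)$. By (7), $\alpha_1=O(L)$. For $s=1-(B-\delta)/\log L$,

$$
\log(\alpha_1\alpha_2^s)=(1-s)\log\alpha_1+s\log\det DP\le-\delta+o(1).
$$

The Douady–Oesterlé bound gives $\dim_H\mathcal A\le3-(B-\delta)/\log L$ for small $a$.

For the lower bound, apply Lemma 1 to (7). The resulting measure has $\chi_1=\log L+O(1)$, and $|\chi_2|=\chi_1+B+o(1)$ by (11). Young's formula gives

$$
\dim_H\mu\ge(\chi_1-5\delta)\left(\frac1{\chi_1}+\frac1{\chi_1+B+o(1)}\right)=2-\frac{B+10\delta+o(1)}{\log L}.
$$

The wall is invariant under the flow and contains the support of $\mu$. Its dimension is thus at least $1+\dim_H\mu$. Also,

$$
2+\frac{\chi_1}{|\chi_2|}=3-\frac{B+o(1)}{\log L}.
$$

Since $\delta$ is arbitrary and $\log L=\frac12\log(1/a)+O(1)$, all three formulas follow. ∎

The estimates are locally uniform in $(b,F,k)$, so these attractors occur on an open set of parameters $(a,b,F,G)$. The classical forcing $F=8$ is allowed.

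### 4.2 Stretching mechanism

**Corollary.** *For the attractors of Theorem 1, use the flat metric of the coordinates $(A,\varphi)$. Uniformly on $\Lambda$, the major axis of the image of the unit circle under $DP$ makes an angle $o(1)$ with $\partial_\varphi$. Moreover, every tangent vector $\xi$ satisfies*

$$
|dA(DP\,\xi)|\le(\beta+o(1))\,|\xi| .
$$

*Proof.* On $\Lambda$, Proposition 3 gives

$$
DP=\begin{pmatrix}\beta+O(G)&O(G)\\ (\Phi'(A_*)+o(1))/\varepsilon&O(G/\varepsilon)\end{pmatrix}.
$$

The first row tends to $(\beta,0)$, and $\varepsilon DP$ tends to a matrix of rank one whose image is spanned by $\partial_\varphi$. ∎

Every part of the section is thus stretched along the circles $A=\text{const}$, and the transverse component is always contracted. Multidirectional stretching is not formally defined in [2]. If it means that the return map stretches part of the section toward two transverse directions, then it is not necessary for weakly dissipative chaos, even within the Lorenz–84 family. The thickness arises here because the area contraction per return stays bounded while the stretching grows without bound.

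## 5. Periodic cavities

**Theorem 2.** *Let $q_0\ge1$. For every sufficiently small $b>0$ there are $c,G_0>0$ such that, if*

$$
0<G<G_0,\qquad a=\frac{5G^2}{4b^2},\qquad F=1+\frac{8b^3}{25\pi G},
$$

*then system (3) has an attractor with the following cavities:*

1. *a central cavity, whose wall carries positive entropy and has Hausdorff dimension at least $3-1/\log(1/b)$;*
2. *for each $q=1,\dots,q_0$, at least $c/G$ further cavities of period $q$, each an open solid torus.*

*These properties persist under small changes of the four parameters.*

These parameters belong to Regime II, with $k=5/8$ and $L=5\pi/(2b)$. In the proof, $b$ is chosen first and $G$ then tends to zero. We write $A=bs$.

### 5.1 Trapping region

Here $f\to1$, $h'\to1$ and $\Phi'\to2b$. By (9) and Proposition 3,

$$
A_2-A=Gm(A)\big(\tau(A)+\cos\varphi+o(1)\big),\qquad
\tau(A)=\frac{4L}{b^2|M(A)|}\int_0^Au^2g(u)\,du.\tag{12}
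$$

As $b\to0$, locally uniformly in $s>0$,

$$
M(bs)\to\frac\pi{\cosh(\pi/2s)},\qquad g(bs)\to\frac1{(1+s^2)^2}-\frac58 .
$$

Hence $\tau(bs)\to\tau_0(s)=10\,d_0(s)\cosh(\pi/2s)$, where

$$
d_0(s)=\frac12\left(\arctan s-\frac s{1+s^2}\right)-\frac{5s^3}{24}.
$$

Three properties of $\tau_0$ are needed.

* As $s\to0$, $d_0(s)\sim s^3/8$, so $\tau_0(s)\to+\infty$.
* Since $\arctan\frac12<0.464$, we have $d_0(\frac12)<0.006$. With $\cosh\pi<12$, this gives $\tau_0(\frac12)<0.72$.
* Since $d_0(1)=\frac\pi8-\frac{11}{24}<-0.06$ and $\cosh\frac\pi2>2.5$, we have $\tau_0(1)<-1.5$.

We can therefore fix $0<s_1<\frac12<s_2<1$ such that, for all small $b$,

$$
\tau(bs_1)>1,\qquad \tau(b/2)<\tfrac34,\qquad \tau(bs_2)<-1.\tag{13}
$$

For small $b$ we also have $bs_2<b/(1+\sqrt2\,b)$, so Proposition 3 applies to $I=[bs_1,bs_2]$. By (12) and (13), points near either end of $I$ move inward, and all steps are $O(G)$. The annulus over $I$ is thus trapping. Let $\mathcal A_0$ be its attractor and $\mathcal N$ its trapping neighborhood.

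On $I$, the function $bm=|M|/s$ is bounded above and away from zero, independently of $b$. Lemma 1 therefore applies to (7) with a constant $C$ independent of $b$. Take $\delta=1/20$. Then $\chi_1=\log(1/b)+O(1)$ and $\chi_1+\chi_2=o(1)$. By Young's formula, the central wall has dimension at least

$$
3-\frac{1/2+o(1)}{\chi_1}\ \ge\ 3-\frac1{\log(1/b)} .
$$

### 5.2 Periodic orbits

The orbits are found through a rescaling to the conservative Hénon map, in the spirit of [9]. The next lemma combines the anti-integrable limit [16] with a continuation argument of the type used in [17].

**Lemma 4.** *For each $q\ge1$ there is $\nu_q\ge0$ such that the recurrence*

$$
\xi_{n+1}-2\xi_n+\xi_{n-1}=\xi_n^2-\nu\tag{14}
$$

*has, at $\nu=\nu_q$, an orbit of minimal period $q$ whose monodromy matrix has trace zero.*

*Proof.* For large $\nu$, the implicit function theorem gives a periodic solution with $\xi_n/\sqrt\nu$ close to the pattern $(-1,1,\dots,1)$ of length $q$. Its minimal period is $q$. Its trace is asymptotic to $\prod2\xi_n$, which is negative.

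Let $\nu_q$ be the infimum of the $\nu$ for which some orbit of minimal period $q$ has trace at most zero. Summing (14) over a period shows that $\nu_q\ge0$. Periodic solutions satisfy $\max\xi_n^2\le\nu+4\max|\xi_n|$. So a limiting $q$-periodic orbit exists at $\nu_q$, with trace at most zero.

Its monodromy matrix has determinant one, so $1$ is not an eigenvalue. The orbit therefore has a unique continuation as a $q$-periodic orbit. If its minimal period were a proper divisor of $q$, it would also continue with that period, contradicting uniqueness. If its trace were negative, continuing it to $\nu<\nu_q$ would contradict the definition of $\nu_q$. ∎

Call $\bar A\in I$ *resonant* if $\Phi_\varepsilon(\bar A)=2\pi j\varepsilon$ for an integer $j$. Near a resonant value put $X=2b(A-\bar A)/\varepsilon$. By Proposition 3, as $G\to0$, the $C^1$ distance on bounded sets between $P$ and the area-preserving map

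$$
T_{\bar A}(X,\varphi)=\big(X+\kappa(\tau+\cos\varphi),\ \varphi+X+\kappa\cos\varphi\big)
$$

tends to zero, uniformly in $\bar A$. Here $\tau=\tau(\bar A)$ and $\kappa=2bLm(\bar A)$, which is of order $1/b$.

Orbits of $T_{\bar A}$ satisfy $\varphi_{n+1}-2\varphi_n+\varphi_{n-1}=\kappa(\tau+\cos\varphi_n)$. The substitution $\varphi_n=\pi+2\xi_n/\kappa$ turns this into (14), up to a term that is $O(\kappa^{-2})$ in $C^1$ on bounded sets, with

$$
\nu=\kappa^2(1-\tau)/2 .
$$

By (13), $\nu$ is negative at $\bar A=bs_1$, and it is positive and of order $b^{-2}$ at $\bar A=b/2$. For small $b$ it takes all the values $\nu_1,\dots,\nu_{q_0}$ in between. Lemma 4 and the implicit function theorem then give nondegenerate compact intervals $I_q\subset(bs_1,b/2)$, $q\le q_0$, independent of $G$. For $\bar A\in I_q$, the map $T_{\bar A}$ has an orbit of minimal period $q$, depending continuously on $\bar A$, with trace in $[-\frac12,\frac12]$.

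For small $G$, each resonant $\bar A\in I_q$ therefore gives an orbit of $P$ of minimal period $q$, with trace in $(-1,1)$. Consecutive resonant values are about $\pi\varepsilon/b$ apart, so $I_q$ contains at least $c/G$ of them. The orbit with index $j$ turns exactly $jq$ times around the axis. These orbits are thus distinct.

### 5.3 Opening of the cavities

It remains to show that these orbits repel. By dominated convergence, as $b\to0$ and uniformly for $s\in[s_1,\frac12]$,

$$
b^2E(bs)\to\int_{\mathbb R}\frac{e^{i\sigma/s}\operatorname{sech}\sigma}{(s\tanh\sigma+i)^2}\,d\sigma=0 .
$$

The integral vanishes because

$$
\frac d{d\sigma}\left(\frac{e^{i\sigma/s}\operatorname{sech}\sigma}{s\tanh\sigma+i}\right)=-\Big(s+\frac1s\Big)\frac{e^{i\sigma/s}\operatorname{sech}\sigma}{(s\tanh\sigma+i)^2}.
$$

Sum Proposition 3(c) along one of the periodic orbits. The terms $\log(A/A_2)$ cancel. By (8), the remaining contribution of each return is at least

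$$
\frac G{b^2}\Big(10\pi s\,g(bs)-2b^2|E(bs)|+o(1)\Big).
$$

For $s\le\frac12$, the limit of $g(bs)$ is at least $\frac{16}{25}-\frac58>0$. The contribution is therefore positive if $b$, and then $G$, are small. The monodromy matrix thus has determinant greater than one and trace in $(-1,1)$. Its eigenvalues are complex conjugate with modulus greater than one, so the orbit is repelling.

Let $U_1,\dots,U_n$ be the backward basins of these orbits. They are disjoint invariant open solid tori. They lie in $\mathcal A_0$, because their backward orbits eventually stay in $\mathcal N$. Removing from $\mathcal N$ a small open repelling tube around each orbit leaves a forward invariant compact set, whose attractor is

$$
\mathcal A=\mathcal A_0\setminus(U_1\cup\dots\cup U_n).
$$

Each $U_i$ is bounded, open and connected, with boundary in $\mathcal A$. It is thus a cavity of $\mathcal A$. Only interior points of $\mathcal A_0$ have been removed, so the central cavity and its wall are unchanged.

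Finally, trapping, the hypotheses of Lemma 1 with strict bounds, and the existence of finitely many repelling orbits all persist under small perturbations. This proves Theorem 2. ∎

These cavities have the property observed in [2]: an orbit starting near the core escapes slowly toward the attractor, and no orbit enters from outside. The two Poincaré sections differ, however. The period $q$ counts bursts, whereas the period in [2] counts turns around the hole of the outer torus. In that convention the cavities above have periods $jq$, where $j$ runs through at least $c/G$ consecutive integers of order $1/G$.

## 6. Conclusion

For small damping, the Lorenz–84 flow has a return map made of a sinusoidal kick and a strong shear. This yields toroidal chaotic attractors of zero volume whose dimension approaches three at the rate (10), with stretching along one direction only. When the kick and the slow drift have comparable size, a single attractor encloses arbitrarily many cavities of each period up to any prescribed bound.

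Some questions are left open. The attractors are not shown to be transitive and may contain stable periodic orbits. The measures of Lemma 1 are not shown to describe Lebesgue-typical orbits. In Theorem 2 the list of cavities need not be complete, and zero volume is not claimed. A proof of the structure found in [2] at the classical parameters will probably require validated numerics.

## Conflict of Interest Statement

No competing interests are declared.

## Data Availability Statement

No data or simulations were used in this work.

## Appendix A. Theoretical return map

### A.1 The axis: proof of Lemma 2

As in the theory of delayed loss of stability [12], the equation is integrated along complex paths. Take $R'$ slightly larger than $R$, and let

$$
\mathcal D=\{u\in\mathbb C:\ |\operatorname{Re}u|+|\operatorname{Im}u|\le R'\}.
$$

Each point of $\mathcal D$ has the form $u=-iR'+te^{i\vartheta}$ with $t\ge0$ and $\pi/4\le\vartheta\le3\pi/4$. We claim that $f$ is holomorphic and nonzero on $\mathcal D$, and that for some $c_0>0$,

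$$
\operatorname{Re}\big(e^{i\vartheta}\lambda(u)/f(u)\big)\le-c_0.\tag{A1}
$$

In Regime I this holds for small $R'$, because $\lambda(0)=ib$ and $f(0)=1-1/(2k(F-1))>0$. In Regime II,

$$
\operatorname{Re}(e^{i\vartheta}\lambda)\le-(b-R')\sin\vartheta+t\cos2\vartheta+bR'\le-\frac{b-R'}{\sqrt2}+bR'<0 .
$$

In particular $\lambda$ has no zero in $\mathcal D$. Since $\mathcal D$ is symmetric under conjugation, $f$ has no pole there and tends uniformly to $1$. This gives (A1).

Work in the Banach space of functions continuous on $\mathcal D$ and holomorphic inside. Put $p^*(u)=\overline{p(\bar u)}$ and $f[p]=1-\eta(2ku/b^2+pp^*)$. The curve $w=Gp(u)$, with $u$ real, is an orbit segment if $\varepsilon f[p]\,p'=\lambda p+1$. With $p=p_0+\zeta$, this equation reads

$$
\varepsilon\zeta'=\frac\lambda f\,\zeta+U(\zeta),\qquad
U(\zeta)=\lambda\zeta\left(\frac1{f[p_0+\zeta]}-\frac1f\right)-\varepsilon p_0' .
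$$

By (A1), the operator

$$
(\mathcal LU)(u)=\frac1\varepsilon\int_{-iR'}^u\exp\Big(\frac1\varepsilon\int_t^u\frac\lambda f\Big)\,U(t)\,dt
$$

has norm at most $1/c_0$. We have $U(0)=O(\varepsilon)$. Since $f[p_0]=f$, the map $U$ has Lipschitz constant $O(\varepsilon)$ on any ball of radius $O(\varepsilon)$. Thus $\zeta\mapsto\mathcal LU(\zeta)$ is a contraction of such a ball.

Its fixed point gives $W=G(p_0+\zeta)$ and $f_\varepsilon=f[p_0+\zeta]=f+O(\eta\varepsilon)$, where $\eta\varepsilon=G^2$. Cauchy's estimates control the derivatives on $[-R,R]$. ∎

For the rest of the Appendix, put $Z=\log v=\rho+i\theta$. System (4) becomes exactly

$$
\dot u=\varepsilon f_\varepsilon-2\operatorname{Re}(\overline Wv)-r^2,\qquad
\dot Z=\lambda+W'\overline W+W'We^{-2i\theta}+W'\bar v.\tag{A2}
$$

### A.2 The burst: proof of Proposition 3(a)

From (6), $A\dot A=u\dot u+r^2\dot\rho$ and $A\dot\sigma=u\dot\rho-\dot u$. Since $\varepsilon f_\varepsilon=\varepsilon+O(G^2)$, equations (A2) give $\dot\sigma=A+O(G)$, $\dot\theta=b(1+u)+O(G)$ and

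$$
A\dot A=\varepsilon u+G\big[r^2\operatorname{Re}(\overline{p_0'}\,v)-2u\operatorname{Re}(\overline{p_0}\,v)\big]+O(G^2).\tag{A3}
$$

Use $\sigma\in[-\Sigma,\Sigma]$ as time. By the choice of $\varphi$ in (6), $d(A,\varphi)/d\sigma$ is $\tilde O(G)$, together with its first two derivatives in $(A,\varphi)$. So $K$ equals its first Picard iterate up to $\tilde O(G^2)$ in $C^1$. It is therefore enough to integrate (A3) along the unperturbed motion $\dot u=-r^2$, $\dot v=\lambda v$, on which $A$ and $\varphi$ are constant and $\dot\sigma=A$.

The term $\varepsilon u$ is odd in $\sigma$ and integrates to zero. Since $\overline{p_0}\lambda=2u\overline{p_0}+1$, the bracket in (A3) equals

$$
\operatorname{Re}v-\frac d{dt}\operatorname{Re}(\overline{p_0}\,v).
$$

The boundary terms are $\tilde O(\varepsilon^5)$ in $C^1$. By (6), $\int v\,dt=|M(A)|e^{i\varphi}+\tilde O(\varepsilon^5)$. Dividing by $A$ proves (a). ∎

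### A.3 The quiet phase: proof of Proposition 3(b)

We work on a slightly larger interval than $I$, so that $S\circ K$ is defined. In the region $r\le\varepsilon^4$ we have $\dot u=\varepsilon f_\varepsilon+O(r)>0$, and $u$ can serve as time. Put

$$
\tilde Z=Z+\frac{W'We^{-2i\theta}}{2ib(1+u)},\qquad
\Omega(u)=\int_0^u\frac{\lambda+W'\overline W}{f_\varepsilon}\,du .
$$

Since $\dot\theta=b(1+u)+O(G^2)$, the oscillating term in (A2) cancels, and

$$
\frac{d\tilde Z}{dt}=\lambda+W'\overline W+O(\varepsilon G^2+r).
$$

Because $r/\varepsilon^2\le G^2$, the variable $\Xi=\tilde Z-\Omega(u)/\varepsilon$ satisfies $d\Xi/du=O(G^2)$. The derivative of the right-hand side with respect to $\Xi$ obeys the same bound. Gronwall's inequality on a bounded interval of $u$ gives

$$
Z_{\rm out}-Z_{\rm in}=\frac{\Omega(u_{\rm out})-\Omega(u_{\rm in})}\varepsilon+\mathcal R(u_{\rm in},u_{\rm out},Z_{\rm in}).\tag{A4}
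$$

The remainder $\mathcal R$ and its derivative in $Z_{\rm in}$ are $O(G^2)$. Its derivatives in $u_{\rm in}$ and $u_{\rm out}$ are $O(G^2/\varepsilon)$.

An orbit entering at $(A,\varphi)$ on the cone $\sigma=\Sigma$ starts with $r=O(\varepsilon^5)$. Since $\operatorname{Re}\Omega=\Psi+O(G^2)$, it satisfies

$$
\rho=\rho_{\rm in}+\frac{\Psi(u)-\Psi(-A)}\varepsilon+O(1).
$$

It therefore stays in $r\le\varepsilon^4$ until it reaches the Poincaré section. It does so transversally, at $u=h(A)+O(\varepsilon)$.

Let $(\hat A,\hat\varphi)=S(A,\varphi)$, so that $u_{\rm in}=-A\tanh\Sigma$ and $u_{\rm out}=\hat A\tanh\Sigma$. By (6), the real and imaginary parts of (A4) are

$$
\operatorname{Re}\Omega(u_{\rm out})-\operatorname{Re}\Omega(u_{\rm in})-\varepsilon\log(\hat A/A)=-\varepsilon\operatorname{Re}\mathcal R,\tag{A5}
$$

$$
\hat\varphi=\varphi+\Theta(A,\hat A)/\varepsilon+\operatorname{Im}\mathcal R,\tag{A6}
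$$

where

$$
\Theta=\operatorname{Im}\big(\Omega(u_{\rm out})-\Omega(u_{\rm in})\big)+\varepsilon\Big(\frac{b\Sigma}A+\frac{b\Sigma}{\hat A}+\arg M(\hat A)-\arg M(A)\Big).
$$

Let $\hat A=h_\varepsilon(A)$ solve (A5) with right-hand side zero. Since $\log(h(A)/A)=O(\eta)$ in $C^1$ and $\varepsilon\eta=G^2$, we have $h_\varepsilon=h+O(G^2)$ in $C^1$. The derivative in $\hat A$ of the left-hand side of (A5) is bounded away from zero. The implicit function theorem then gives

$$
\hat A=h_\varepsilon(A)+O(\varepsilon G^2),\qquad
\partial_A\hat A=h_\varepsilon'+O(G^2),\qquad
\partial_\varphi\hat A=O(\varepsilon G^2).
$$

Set $\Phi_\varepsilon(A)=\Theta(A,h_\varepsilon(A))$, which equals $\Phi+\tilde O(\varepsilon)$ in $C^1$. Substituting in (A6) and differentiating proves (b). ∎

### A.4 The Jacobian: proof of Proposition 3(c)

The term $W'\bar v$ in (A2) is antiholomorphic in $Z$ and contributes no divergence. Also $\varepsilon f_\varepsilon'=O(G^2)$. With respect to $du\,d\rho\,d\theta$, the divergence of (A2) is therefore

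$$
-2G\operatorname{Re}(\overline{p_0'}\,v)+O(G^2).
$$

Its integral along a burst has modulus at most $2G|E(A)|+\tilde O(G^2)$.

By (6), this volume element equals $dA\,d\sigma\,d\varphi$. The flux through either cone $\sigma=\pm\Sigma$ is thus $\dot\sigma\,dA\,d\varphi$, and on these cones $\dot\sigma=A-\varepsilon/A+O(G^2)$. Since $A_1-A=O(G)$, Liouville's formula gives

$$
\left|\log\det DK-\log\frac A{A_1}\right|\le2G|E(A)|+\tilde O(G^2).
$$

By part (b) and (5), at the point $K(A,\varphi)$,

$$
\log\det DS=\log h'(A_1)+O(G^2)=\log\frac{A_1}{A_2}+\log\frac{f(A_2)}{f(-A_1)}+O(G^2).
$$

Adding the two estimates proves (c). ∎
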